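\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb N}\newcommand{\R}{\mathbb R}\def\C{\mathbb C}
\newcommand{\s}{\mathbf s}\newcommand{\m}{\mathbf m}\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}\newcommand{\cb}{\mathbf c}\newcommand{\tb}{\mathbf t}
\newcommand{\ub}{\mathbf u}\newcommand{\vb}{\mathbf v}\newcommand{\w}{\mathbf w}
\newcommand{\pb}{\mathbf p}\newcommand{\bb}{\mathbf b}\newcommand{\eb}{\mathbf e}
\newcommand{\kb}{\mathbf k}\newcommand{\X}{\mathbf X}
\newcommand{\zerob}{\mathbf 0}\newcommand{\unb}{\mathbf 1}
\newcommand{\alphab}{\boldsymbol\alpha}\newcommand{\betab}{\boldsymbol\beta}
\newcommand{\gammab}{\boldsymbol\gamma}\newcommand{\sigmab}{\boldsymbol\sigma}
\newcommand{\xib}{\boldsymbol\xi}\newcommand{\lb}{\boldsymbol\ell}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
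\newcommand{\eps}{\varepsilon}\newcommand{\ii}{\mathrm i}
\newcommand{\M}{\mathcal M}\newcommand{\V}{\mathcal V}\newcommand{\Sx}{\mathfrak S}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Span}{span}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}
\title{The first pole of a mixed zeta function,\\ with applications to lattice point problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf\large Abstract:}
{\it Let $Z(f;P;s)=\sum_{\m\in\N^n}f(\m)P(\m)^{-s}$, where $f$ is of finite type. Essouabri found the order and the leading coefficient of the first pole for homogeneous $P$ with positive coefficients, under hypotheses of position, factorization and non-vanishing. For $f\ge0$ we compute the exact order at the candidate pole without these hypotheses, for every $P$ that is comparable on $\N^n$ to the sum of its monomials. The order is the degree of an explicit polynomial. When it is maximal, the leading coefficient is an average of volume constants against a positive measure. We also prove that the class of polynomials cannot be enlarged, and we deduce asymptotic formulas for the associated counting functions.}

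\medskip
\noindent{\bf Mathematics Subject Classifications: 11M41, 11M45, 11P21, 11N37.}\\
{\bf Key words: Mixed zeta functions, Newton polyhedron, multivariable Tauberian theorems, volume polynomials, lattice points.}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
To a function $f:\N^n\to\C$ and a polynomial $P$ that is positive on $\N^n$ one attaches
$$Z(f;P;s)=\sum_{\m\in\N^n}\frac{f(\m)}{P(\m)^{s}},\qquad
\M(f;\s)=\sum_{\m\in\N^n}\frac{f(\m)}{m_1^{s_1}\cdots m_n^{s_n}} .$$
The first series is the mixed zeta function of Essouabri \cite{E1}, who writes $s/\deg P$ in place of $s$. Its first pole controls $N(f;P;T)=\sum_{P(\m)\le T}f(\m)$. The second series is usually the accessible one, for instance through an Euler product. The problem is to read the first pole of $Z$ from $\M$.

For $f=1$ the study of $Z$ goes back to Mellin and Mahler \cite{Ma}, and was carried much further in \cite{S1}, \cite{S2}, \cite{E0}. In \cite{E1}, $f$ is only assumed to be of finite type: $\M$ continues slightly beyond a polyhedral tube of convergence, with poles on hyperplanes $\la\betab,\s\ra=1$. Let $\betab_1,\dots,\betab_q$ describe, with multiplicity, the polar hyperplanes through a boundary point $\cb$, and put $H(\s)=\M(f;\cb+\s)\prod_j\la\betab_j,\s\ra$. The main theorem of that paper \cite[Theorem 2]{E1} gives the order and the leading coefficient of the first pole under the following hypotheses.
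\begin{enumerate}
\item[(H0)] $P$ is homogeneous with positive coefficients, and $\cb$ lies in the relative interior of the cone spanned by its exponents.
\item[(H1)] $\unb$ lies in the relative interior of the cone spanned by the $\betab_j$.
\item[(H2)] $\M(f;\s)$ is a function of the forms $\la\betab_j,\s\ra$ alone.
\item[(H3)] $H(\zerob)\ne0$.
\end{enumerate}
When they fail, \cite{E1} gives at best an upper bound for the order. Hypothesis (H2) reappears as a rank condition in the later work on multiplicative functions \cite[Theorem 4]{E2}. For sums over boxes, the criteria of de la Bret\`eche \cite[Th\'eor\`eme 2]{B} for the exact power of the logarithm rest on hypotheses of the same kind. Applications of both methods can be found in \cite{EST}.

Our main result, Theorem \ref{th:main} (\S\ref{ss:results}), gives the exact order for $f\ge0$ with none of (H0)--(H3). The polynomial may be inhomogeneous and may have coefficients of both signs. We only require it to be \emph{admissible}, that is, comparable on $\N^n$ to the sum of its monomials. If (H3) holds, the answer is very simple. Consider the matrix game whose entries are the scalar products of the polar vectors of $\M$ with the exponents of $P$. The first pole is the reciprocal of its value, and the order is one more than the dimension of the set of optimal strategies of the player who chooses the polar vector. If (H3) fails, the order may be smaller. In all cases it is the degree in one variable of a polynomial, obtained by letting the Taylor series of $H$ act as a differential operator on the volume of a polytope.

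The restrictions that remain are necessary. For every polynomial that tends to infinity and is not admissible, the conclusion fails for some $f\ge0$ satisfying (H3) (Theorem \ref{th:opt}). When our formula gives order zero, the first singularity need not be a pole (Theorem \ref{th:global}). For complex $f$, hypothesis (H2) can be dropped for generic coefficients of $P$ (Theorem \ref{th:complex}), but not for all of them.

Without (H2), the leading constant no longer splits into an arithmetic factor and a geometric one. Here is a case of Corollary \ref{cor:mult} that is simple enough to be checked by hand. Write $\rad m=\prod_{p\mid m}p$, and let $P$ be a form of degree $d$ with positive coefficients, involving every variable. Then, for some $\theta>0$,
\begin{equation}\label{eq:rad}
\#\{\m:\ \rad m_1=\dots=\rad m_n,\ P(\m)\le T^d\}
=T\sum_{\substack{\kb\in\N^n\\ \gcd(\kb)=1}}\frac{P(\kb)^{-1/d}}{\rad(k_1\cdots k_n)}+O(T^{1-\theta}).
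\end{equation}

The proofs in \cite{E1} and \cite{B} proceed by iterated residues, as does the related work \cite{BT}, \cite{CLT} on height zeta functions. (Leading constants given by infinite series already occur in \cite{BT}.) We start instead from the summation formula
$$\sum_{\m}\frac{f(\m)}{\m^{\cb}}\,\varphi(\log\m)=\Big\la\nu,\ \x\mapsto\int_{\R_+^q}\varphi(\x+t_1\betab_1+\dots+t_q\betab_q)\,d\tb\Big\ra ,$$
where $\nu$ is the exponentially decreasing distribution with Laplace transform $H$ (Lemma \ref{lem:sum}). The inner integral is a convolution with a multivariate truncated power \cite{D}. We continue it by cutting along the Newton polyhedron, following the idea of Sargos \cite{S1}, \cite{S2}, with bounds that are uniform in $\x$ (Lemma \ref{lem:cont}). The exact order comes from a monotonicity argument (Lemma \ref{lem:tube}). The use of a differential operator acting on the volume of a polytope with moving facets is modelled on Pukhlikov and Khovanskii \cite{PK}.

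\section{Preliminaries}
\subsection{Notations}
\begin{enumerate}
\item $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\R_+=[0,\infty)$, $\R_+^*=(0,\infty)$, $\unb=(1,\dots,1)$ and $|\x|=\sum|x_i|$. Logarithms and exponentials of vectors are taken coordinatewise.
\item We write $\sigma=\Re s$ and $\sigmab=\Re\s$. \emph{Moderate growth} means polynomial growth in the imaginary part, locally uniformly in the real part, at any fixed distance from the poles.
\item A convex cone carries the Euclidean measure of the space that it spans. On $\{\zerob\}$ this is the unit mass.
\item $P=\sum_{k=1}^rb_k\X^{\gammab^k}$ is a generalized polynomial: the $\gammab^k\in\R_+^n$ are distinct and the $b_k$ are real and nonzero. Every variable is assumed to occur. We put
$$P^*=\sum_k\X^{\gammab^k},\qquad \Delta=\conv\{\gammab^1,\dots,\gammab^r\},\qquad h(\x)=\max_k\la\gammab^k,\x\ra .$$
Thus $P^*(e^{\x})\asymp e^{h(\x)}$ on $\R^n$, and $h(\x)\asymp|\x|$ on $\R_+^n$.
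\item A \emph{list} is a nonempty sequence $B=(\betab_1,\dots,\betab_q)$ in $\R_+^n\setminus\{\zerob\}$, with repetitions allowed. We write $B\tb=\sum_jt_j\betab_j$ and $L=B\R^q$. Note that $|B\tb|\asymp|\tb|$ on $\R_+^q$.
\end{enumerate}

\subsection{Admissible polynomials and the contact cone}\label{ss:cone}
\begin{Definition}
$P$ is admissible if there is $\kappa>0$ such that $P(\m)\ge\kappa P^*(\m)$ for all $\m\in\N^n$.
\end{Definition}
This is a version on the lattice of the non-degeneracy condition of Sargos. It holds for all $P$ with positive coefficients. It also holds for all elliptic polynomials (those whose part of top degree is positive on $\R_+^n\setminus\{\zerob\}$) that are positive on $\N^n$.

Fix an admissible $P$, a list $B$, a number $a>0$ and a point $\cb\in a\Delta$. Set
$$\lb_k=a\gammab^k-\cb,\qquad W(\x)=\max_k\la\lb_k,\x\ra=ah(\x)-\la\cb,\x\ra .$$
Since $\cb\in a\Delta$, we have $W\ge0$ on $\R^n$. The \emph{contact cone} and its dimension are
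$$K=\{\tb\in\R_+^q: W(B\tb)=0\}=\{\tb\in\R_+^q:\la\lb_k,B\tb\ra\le0\ \ \forall k\},\qquad \rho_0=\dim K .$$
We call $K$ \emph{central} if it meets $\R_+^{*q}$.

\subsection{Construction of the volume function}\label{ss:A}
Let $G$ be the set of $k$ such that $\la\lb_k,B\tb\ra=0$ for all $\tb\in K$. For $\tb$ in the relative interior of $K$, these are exactly the $k$ with $\la\gammab^k,B\tb\ra=h(B\tb)$. Let $P_G$ and $P_G^*$ be the parts of $P$ and $P^*$ indexed by $G$, and let
$$K'=\{\tb\in K^\perp:\ t_j\ge0\text{ for each $j$ such that the $j$-th coordinate vanishes on }K\}.$$
Choose a smooth $\chi:\R\to\R_+^*$ with $\chi(y)=y$ for $y\ge\kappa$, and put
$$\widetilde P=P^*\,\chi(P/P^*),\qquad \widetilde P_G=P_G^*\,\chi(P_G/P_G^*).$$
Then $\widetilde P=P$ on $\N^n$. If the coefficients are positive we take $\kappa<\min b_k$, and the tildes can be ignored. For $\x\in\R^n$ and $\sigma>a$ define
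\begin{align}
Y_P(\x;s)&=\int_{\R_+^q}e^{\la\cb,\x+B\tb\ra}\,\widetilde P(e^{\x+B\tb})^{-s}\,d\tb,\label{eq:Y}\\
A_P(\x)&=\int_Ke^{-h(B\tb)}\,d\tb\ \cdot\int_{K'}e^{\la\cb,\x+B\tb\ra}\,\widetilde P_G(e^{\x+B\tb})^{-a}\,d\tb\ >0.\label{eq:A}
\end{align}
We call $A_P$ the \emph{volume function}. Lemma \ref{lem:cont} shows that it is finite, and that $Y_P$ continues meromorphically past $s=a$ with principal part
$$\sum_{j=1}^{\rho_0}Y_{P,j}(\x)(s-a)^{-j},\qquad Y_{P,\rho_0}=A_P .$$
The last integrand in \eqref{eq:A} is unchanged when $\tb$ is translated by $\Span K$. If $K$ is central, then $K'=K^\perp$, and so $A_P$ is invariant under translation by $L$.

\subsection{Construction of the volume polynomial}\label{ss:V}
For $(R,\w)\in\R\times\R^r$ let
$$V(R,\w)=\vol\{\tb\in\R_+^q:\ |B\tb|\le R,\ \ \la\lb_k,B\tb\ra\le w_k\ \ \forall k\}.$$
Each possible vertex of this polytope is a linear function of $(R,\w)$, and its face lattice is determined by the signs of finitely many linear forms in $(R,\w)$. Triangulating, one gets the standard fact that $V$ is a homogeneous polynomial of degree $q$, or zero, on each component of the complement of finitely many linear hyperplanes.

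Those hyperplanes that contain the $R$-axis, together with the hyperplanes $w_k=0$, cut $\R^r$ into open convex cones, which we call \emph{chambers}. The other hyperplanes lie in a region $|R|\le C_0|\w|$. Hence for each chamber $\Omega$ there is a polynomial $V_\Omega$ such that
$$V(R,\w)=V_\Omega(R,\w)\qquad(\w\in\Omega,\ R>C_0|\w|).$$
We fix a chamber $\Omega\subset\R_+^{*r}$ and call $V_\Omega$ the \emph{volume polynomial}. It satisfies
\begin{equation}\label{eq:degV}
\deg_RV_\Omega=\rho_0 .
\end{equation}
Indeed, for $\w\in\Omega$ the polyhedron $\{\tb\in\R_+^q:\la\lb_k,B\tb\ra\le w_k\ \forall k\}$ has nonempty interior and recession cone $K$. So it contains the sum of $K$ and a ball, and is contained in the sum of $K$ and another ball. This gives $V(R,\w)\asymp_{\w} R^{\rho_0}$ as $R\to\infty$.

\subsection{The matrix game}\label{ss:game}
Let $\mathcal B=(\betab_1,\dots,\betab_{\bar q})$ be a list and $\mathcal D=\{\x\in\R_+^n:\la\betab_j,\x\ra\ge1\ \forall j\}$. For $\cb\in\mathcal D$, let $B_{\cb}$ consist of the $\betab_j$ with $\la\betab_j,\cb\ra=1$. By the minimax theorem for the matrix $(\la\betab_j,\gammab^k\ra)$, we may define $a>0$ by
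\begin{equation}\label{eq:game}
\frac1a=\max_{\y\in\Delta}\min_j\la\betab_j,\y\ra=\min_{\x\in\conv\mathcal B}h(\x).
\end{equation}
The optimal strategies of the two players give two nonempty polytopes,
$$\mathcal C=\mathcal D\cap a\Delta,\qquad \mathcal O=\{\tb\in\R_+^{\bar q}:\ |\tb|=1,\ h(\mathcal B\tb)=1/a\}.$$
For $\cb\in\mathcal C$ and $\tb\in\R_+^{\bar q}$ we have $ah(\mathcal B\tb)\ge\la\cb,\mathcal B\tb\ra\ge|\tb|$, with equality throughout exactly when $\tb\in\R_+\mathcal O$. Thus $B_{\cb}$ is nonempty, and the contact cone of $(B_{\cb},a,\cb)$ is identified with $\R_+\mathcal O$. In particular
\begin{equation}\label{eq:rho0}
\rho_0=1+\dim\mathcal O\qquad\text{for every }\cb\in\mathcal C .
\end{equation}
Moreover, \emph{$K$ is central when $\cb$ is in the relative interior of $\mathcal C$.} For then every $\betab_j$ in $B_{\cb}$ satisfies $\la\betab_j,\cdot\ra=1$ on all of $\mathcal C$. By \cite{BKS}, \cite{GS}, a pure strategy that yields the value of the game against every optimal strategy of the opponent has positive weight in some optimal strategy. An average of such strategies gives positive weight to every member of $B_{\cb}$.

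\section{Statements of Main Results}
\subsection{Functions of finite type and their invariants}\label{ss:ft}
We need information on $\M$ only above a neighbourhood of one real point.
\begin{Definition}\label{def:ft}
A function $f:\N^n\to\C$ is of finite type at $\cb\in\R_+^n$, with polar list $B$, if $\M(f;\cb+\s)$ converges absolutely for $\sigmab\in\R_+^{*n}$ and
$$H(\s)=H_{\cb}(\s)=\M(f;\cb+\s)\prod_{j=1}^q\la\betab_j,\s\ra$$
extends to a holomorphic function of polynomial growth on some tube $|\sigmab|<\eps_0$.
\end{Definition}
As in \cite{E1}, we say that $f$ is \emph{of finite type}, with list $\mathcal B$, if the following holds. Put
$$\mathcal T(\delta)=\{\s:\ \sigmab\in\R_+^{*n},\ \la\betab_j,\sigmab\ra>\delta\ \ \forall j\le\bar q\}.$$
Then $\M$ converges absolutely on $\mathcal T(1)$, and for some $\delta<1$ it continues to $\mathcal T(\delta)$ with moderate growth and polar divisor $\sum_j\{\la\betab_j,\s\ra=1\}$. Such an $f$ is of finite type at every $\cb\in\mathcal D\cap\R_+^{*n}$ for which $B_{\cb}$ is nonempty, with polar list $B_{\cb}$. (The bound for $H$ near the polar hyperplanes follows from the maximum principle on small discs in the direction $\unb$.)

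Let $f$ satisfy Definition \ref{def:ft}, with $\eps_0<1/2$. We attach three objects to it.

\medskip\noindent{\bf The distribution $\nu$.} Choose an integer $N\ge q+2$ with $H(\s)\ll\prod_i|1+s_i|^{N-2}$ on the tube, and set
$$g(\x)=\frac1{(2\pi)^n}\int_{\R^n}\frac{H(\ii\xib)\,e^{\ii\la\xib,\x\ra}}{\prod_i(1+\ii\xi_i)^N}\,d\xib,\qquad
D=\prod_{i=1}^n(1-\partial_{x_i})^N,\qquad \la\nu,F\ra=\int_{\R^n}g\cdot DF\,d\x .$$
By Lemma \ref{lem:sum}, $g(\x)\ll e^{-2\eps|\x|}$ with $\eps=\eps_0/(3n)$. So $\la\nu,F\ra$ is defined for every smooth $F$ whose derivatives are all $O(e^{\eps|\x|})$.

\medskip\noindent{\bf The measure $\omega$.} Suppose that $f\ge0$. For $\delta>0$ and $\xib\in L^\perp$,
$$H(\delta\unb+\ii\xib)=\delta^q\prod_j|\betab_j|\cdot\sum_{\m}f(\m)\,\m^{-\cb-\delta\unb}e^{-\ii\la\xib,\log\m\ra}.$$
This is a positive definite function of $\xib\in L^\perp$, and so is its continuous limit $H(\ii\xib)$. By Bochner's theorem there is a finite positive measure $\omega$ on $L^\perp$, of total mass $H(\zerob)$, such that
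$$H(\ii\xib)=\int_{L^\perp}e^{-\ii\la\xib,\x\ra}\,d\omega(\x)\qquad(\xib\in L^\perp).$$

\noindent{\bf The mixed exponent $\rho$.} Suppose that $\cb\in a\Delta$, and put
\begin{equation}\label{eq:rho}
\V=H\Big(\unb\,\frac{\partial}{\partial R}+\sum_{k=1}^r\lb_k\,\frac{\partial}{\partial w_k}\Big)V_\Omega,\qquad \rho=\deg_R\V ,
\end{equation}
with $\rho=0$ if $\V=0$. Here $H$ stands for its Taylor series at $\zerob$. Only the terms of degree at most $q$ act nontrivially, so $\V$ is a polynomial given by a finite computation.

\subsection{Results about mixed zeta functions}\label{ss:results}
In Theorems \ref{th:cont}--\ref{th:complex} we assume that
\begin{equation}\tag{$*$}\label{hyp}
P\text{ is admissible},\qquad a>0,\qquad f\text{ is of finite type at a point }\cb\in a\Delta .
\end{equation}
A pole of order $0$ means a regular point.

\begin{Theorem}\label{th:cont}
Assume \eqref{hyp}. Then $Z(f;P;s)$ converges absolutely for $\sigma>a$. For some $\eta>0$ it continues with moderate growth to $\sigma>a-\eta$, and it is holomorphic there except possibly at $s=a$. Its principal part at $a$ is $\sum_{j=1}^{\rho_0}\la\nu,Y_{P,j}\ra(s-a)^{-j}$, and
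$$C(f;P):=\lim_{s\to a}(s-a)^{\rho_0}Z(f;P;s)=\la\nu,A_P\ra .$$
\end{Theorem}

The main theorem identifies the highest of these coefficients that does not vanish.

\begin{Theorem}\label{th:main}
Assume \eqref{hyp} and $f\ge0$.
\begin{enumerate}
\item The order of the pole of $Z(f;P;s)$ at $s=a$ is exactly $\rho$.
\item If $H(\zerob)\ne0$, then $\rho=\rho_0$.
\item If $K$ is central, then
$$C(f;P)=\int_{L^\perp}A_P\,d\omega ,$$
and $\rho=\rho_0$ if and only if $H(\zerob)\neq0$.
\end{enumerate}
\end{Theorem}
In particular $\rho$ does not depend on the choice of $\cb$, $B$ or $\Omega$.

\begin{Theorem}\label{th:complex}
Assume \eqref{hyp} and $H(\zerob)\ne0$, with $f$ complex valued.
\begin{enumerate}
\item For fixed exponents $\gammab^k$, the number $C(f;P)$ is a real analytic function of the coefficient vector $\bb\in\R_+^{*r}$, and it is not identically zero. So the pole has order $\rho_0$ for all $\bb$ outside a proper analytic subset.
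\item If $K$ is central and $H$ is constant on $\ii L^\perp$, then $C(f;P)=H(\zerob)A_P(\zerob)\neq0$.
\end{enumerate}
\end{Theorem}

For a function of finite type in the sense of \cite{E1}, the game of \S\ref{ss:game} supplies $a$ and $\cb$.

\begin{Theorem}\label{th:global}
Let $f\ge0$ be of finite type with list $\mathcal B$, let $P$ be admissible, and define $a$ by \eqref{eq:game}. Suppose that $\mathcal C$ meets $\R_+^{*n}$, and let $\cb$ be in the relative interior of $\mathcal C$. Then $\rho\le1+\dim\mathcal O$, with equality if and only if $H_{\cb}(\zerob)\ne0$. Moreover:
\begin{enumerate}
\item If $\rho\ge1$, then $a$ is the abscissa of convergence of $Z(f;P;s)$, and it is a pole of order $\rho$.
\item If $\rho=0$, there are $\theta<1$ and $f_1\ge0$ such that $\M(f_1;\s)$ converges absolutely on $\mathcal T(\theta)$, while the line of convergence of $Z(f+f_1;P;s)$ is a natural boundary.
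\end{enumerate}
\end{Theorem}
In the second case $\M(f+f_1;\s)$ has the same polar parts as $\M(f;\s)$. So no further hypothesis on these polar parts could produce a first pole.

We call $f\ge0$ \emph{regular} if it is of finite type and, for every $\cb\in\mathcal D$ with $B_{\cb}$ nonempty (the boundary of $\R_+^n$ included), it is of finite type at $\cb$ with polar list $B_{\cb}$ and $H_{\cb}(\zerob)\ne0$.

\begin{Theorem}\label{th:opt}
Let $P\in\R[X_1,\dots,X_n]$ be positive on $\N^n$ and tend to infinity there. The following are equivalent.
\begin{enumerate}
\item $P$ is admissible.
\item For every regular $f$, the series $Z(f;P;s)$ has a finite abscissa of convergence, and continues meromorphically to a neighbourhood of that point.
\end{enumerate}
When they hold, the abscissa is given by \eqref{eq:game} and is a pole of order $1+\dim\mathcal O$.
\end{Theorem}

\begin{Remark}
Assume (H0)--(H3), and let $a=|\cb|/\deg P$. Then $\cb\in a\Delta$, and $W(\x)=0$ if and only if all the $\la\gammab^k,\x\ra$ are equal. By (H1), $K$ is central, so $\rho_0=q+1-\rank(\la\betab_j,\gammab^k\ra)$. Since $\la\betab_j,\cb\ra=1$,
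$$Y_P(\zerob;s)=\int_{[1,\infty)^q}\Big(\sum_kb_k\prod_jX_j^{\la\betab_j,\gammab^k\ra}\Big)^{-s}d\X .$$
Its leading coefficient $A_P(\zerob)$ is the mixed volume constant of \cite{E1}. Thus Theorem \ref{th:complex}(2) contains \cite[Theorem 2]{E1}.
\end{Remark}

In the next three remarks $P=X_1+X_2$.

\begin{Remark}
Without (H3), the polar divisor does not determine the order. For $0\le j,k\le2$ let $f(\m)=\log^2(m_1/m_2)+(\log m_1)^j(\log m_2)^k$. The divisor is always $3\{s_1=1\}+3\{s_2=1\}$, so $a=2$ and $\rho_0=5$. But $\sum_{m_1+m_2=l}f(\m)\asymp l(\log l)^{j+k}$, so $\rho=j+k+1$ takes every value from $1$ to $5$.

The value $\rho=0$ also occurs. If $\M=\zeta(s_1)+\zeta(s_2)$ and $\cb=\unb$, then $H=s_1+s_2+O(|\s|^2)$ and $V_\Omega=\frac12R(w_1+w_2)-\frac14(w_1^2+w_2^2)$. Hence $\V=w_1+w_2+\text{const}$.
\end{Remark}

\begin{Remark}
The exceptional set in Theorem \ref{th:complex}(1) can be nonempty. Take $\M=\zeta(s_1+s_2)(1-\frac32\,2^{-s_2})$ and $\cb=(\frac12,\frac12)$. Then (H0), (H1) and (H3) hold. Yet $Z(f;P;s)=\zeta(s)(2^{-s}-\frac32\,3^{-s})$ is entire.
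\end{Remark}

\begin{Remark}
If $\mathcal C$ lies in the boundary of $\R_+^n$, Theorem \ref{th:main} still applies provided $f$ is of finite type at a point of $\mathcal C$. This proviso is needed. The series $\M=\zeta(2s_1+s_2)\sum_ll^{-1-s_2}(\log2l)^{-1/2}$ defines a function of finite type with $\mathcal C=\{(\frac12,0)\}$. As $\sigma\to\frac12^+$ we have $Z(f;P;\sigma)\asymp\sum_kk^{-2\sigma}(\log2k)^{1/2}\asymp(\sigma-\frac12)^{-3/2}$, so the singularity is not a pole.
\end{Remark}

\subsection{Counting functions and lattice point problems}
\begin{Corollary}\label{cor:count}
Assume \eqref{hyp} and $f\ge0$. There are $\theta>0$ and a polynomial $Q$ such that
$$N(f;P;T)=T^aQ(\log T)+O(T^{a-\theta})\qquad(T\to\infty).$$
If $\rho=0$, then $Q=0$. Otherwise $Q$ has degree $\rho-1$ and leading coefficient $\la\nu,Y_{P,\rho}\ra/(a(\rho-1)!)>0$.
\end{Corollary}

The next result gives the exact degree of the polynomial in \cite[Th\'eor\`eme 1]{B}, with no condition on the rank of the polar forms or on $H(\zerob)$.

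\begin{Corollary}\label{cor:box}
Let $f\ge0$ be of finite type at $\cb\ne\zerob$, and let $\y\in\R_+^{*n}$. Put $a=\la\cb,\y\ra$, and let $\rho$ be the mixed exponent for $P=\sum_iX_i^{1/y_i}$. If $\rho\ge1$, there is $C>0$ such that
$$\sum_{m_1\le T^{y_1},\ \dots,\ m_n\le T^{y_n}}f(\m)\sim C\,T^a(\log T)^{\rho-1}.$$
If $\rho=0$, the sum is $O(T^{a-\theta})$ for some $\theta>0$.
\end{Corollary}

Finally, let $u:\N_0^n\to\N_0$ have polynomial growth, with $u(\zerob)=1$ and $S=\{\alphab\ne\zerob:u(\alphab)\ne0\}$ nonempty. It defines the uniform multiplicative function $f(\m)=\prod_pu(v_p(m_1),\dots,v_p(m_n))$.

\begin{Corollary}\label{cor:mult}
Let $f$ be as above, let $P$ be admissible, and put $1/a=\min_{\conv S}h$. Suppose that some $\cb\in a\Delta\cap\R_+^{*n}$ satisfies $\la\cb,\alphab\ra\ge1$ on $S$. Let $B$ list the $\alphab\in S$ with $\la\cb,\alphab\ra=1$, each repeated $u(\alphab)$ times. Then Corollary \ref{cor:count} holds with $\rho=\rho_0\ge1$.
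\end{Corollary}

\begin{Remark}
Let $P$ be elliptic and homogeneous, and suppose that the smallest face $\mathcal F$ of $\conv S+\R_+^n$ meeting the diagonal is compact. Any $\cb$ for which $\{\la\cb,\x\ra=1\}$ is a supporting hyperplane cutting out $\mathcal F$ satisfies the hypothesis, and $\rho_0=q+1-\dim L$. So the order found in \cite[Theorem 4]{E2} under the condition $\dim\mathcal F=\rank S-1$ is exact without that condition.
\end{Remark}

\section{Proofs of the theorems and their corollaries}
\subsection{Fundamental lemmas and their proofs}
Throughout this subsection we assume \eqref{hyp} and write $z=s-a$. The letters $C$, $M$, $\delta$ denote positive constants that may change from line to line.

\begin{Lemma}\label{lem:sum}
\begin{enumerate}
\item The function $g$ vanishes outside $\R_+^n$, and $g(\x)\ll e^{-2\eps|\x|}$.
\item We have $\la\nu,e^{-\la\s,\cdot\ra}\ra=H(\s)$ for $|\sigmab|<\eps$, and $\la\nu,F\ra=(H(-\partial)F)(\zerob)$ for every polynomial $F$.
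\item Let $\varphi$ be smooth on $\R^n$, and suppose that for some $\delta>0$ all its derivatives are $O(e^{-\delta|\x|})$ on $\R_+^n$. Then
\begin{equation}\label{eq:sum}
\sum_{\m}\frac{f(\m)}{\m^{\cb}}\,\varphi(\log\m)=\int_{\R_+^n}g(\x)\int_{\R_+^q}(D\varphi)(\x+B\tb)\,d\tb\,d\x .
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
The function $H_1(\s)=H(\s)\prod_i(1+s_i)^{-N}$ is holomorphic above the connected open set $\{|\sigmab|<\eps_0\}\cup\R_+^{*n}$. It is $O(\prod_i|1+s_i|^{-2})$ on $|\sigmab|<\eps_0$, and also on each region $\min\sigma_i\ge\delta$, where $\M(f;\cb+\s)$ is bounded. By Cauchy's theorem,
$$g(\x)=\frac1{(2\pi\ii)^n}\int_{\Re\s=\sigmab}H_1(\s)e^{\la\s,\x\ra}\,d\s$$
for every $\sigmab$ in that open set. If $x_i<0$, letting $\sigma_i\to\infty$ gives $g(\x)=0$. The choice $\sigmab=-2\eps\unb$ then proves (1).

By Fourier inversion, the Laplace transform of $g$ is $H_1$. This gives the first formula in (2). The second follows by differentiating at $\s=\zerob$.

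For (3), put $\mu=\sum f(\m)\m^{-\cb}\delta_{\log\m}$. Let $E$ be the measure on $\R_+^n$ with density $\prod_iy_i^{N-1}e^{-y_i}/(N-1)!$. Let $\mu'$ be the image of $g(\x)\,d\x\,d\tb$, on $\R_+^n\times\R_+^q$, under $(\x,\tb)\mapsto\x+B\tb$. After multiplication by $e^{-\delta|\x|}$, both $\mu'$ and $\mu*E$ are finite measures. On $\sigmab=\delta\unb$ their Laplace transforms are
$$\frac{H_1(\s)}{\prod_j\la\betab_j,\s\ra}\qquad\text{and}\qquad\frac{\M(f;\cb+\s)}{\prod_i(1+s_i)^N}.$$
These are equal, so $\mu'=\mu*E$. Integration by parts gives $\int(D\varphi)(\x+\y)\,dE(\y)=\varphi(\x)$ on $\R_+^n$. Integrating $D\varphi$ against $\mu'=\mu*E$ therefore yields \eqref{eq:sum}.
\end{proof}

We next introduce a class of integrands that is stable under differentiation. Let $\Sx=\{\pb\in\R_+^r:|\pb|=1\}$, and define $\pb(\x)\in\Sx$ by $p_k(\x)=e^{\la\gammab^k,\x\ra}/P^*(e^{\x})$. An \emph{amplitude} is a smooth function $\psi(\pb;s)$ on $\R^r\times\C$, holomorphic in $s$, each of whose $\pb$-derivatives has polynomial growth on $\Sx\times\{|\Re z|\le1\}$. Put
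$$\Phi_\psi(\x;s)=e^{\la\cb,\x\ra}P^*(e^{\x})^{-s}\,\psi(\pb(\x);s),\qquad Y_\psi(\x;s)=\int_{\R_+^q}\Phi_\psi(\x+B\tb;s)\,d\tb\quad(0<\Re z\le1).$$
The amplitude $\psi=\chi(\la\bb,\pb\ra)^{-s}$ gives $Y_\psi=Y_P$.

\begin{Lemma}\label{lem:cont}
There is $\eta\in(0,1)$ such that the following holds for every amplitude $\psi$.
\begin{enumerate}
\item The function $z^{\rho_0}Y_\psi(\x;s)$ extends to $\R^n\times\{|\Re z|<\eta\}$, smoothly in $\x$ and holomorphically in $s$. Each of its $\x$-derivatives is $O((1+|s|)^Me^{\eps|\x|})$ for some $M$.
\item At $z=0$ each of these derivatives is $O((1+|\x|)^q)$.
\item The value of $z^{\rho_0}Y_P(\x;s)$ at $z=0$ is $A_P(\x)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
{\bf Step 1: differentiation.} For $\y\in\R^n$ and $|\Re z|\le1$ we have
\begin{equation}\label{eq:Phi}
\Phi_\psi(\y;s)\ll(1+|s|)^Me^{-W(\y)-(\Re z)h(\y)}.
\end{equation}
For $\vb\in\R^n$ put $d_k(\vb)=h(\vb)-\la\gammab^k,\vb\ra\ge0$ and $d(\vb,\pb)=\sum_kd_k(\vb)p_k$. Then
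$$\partial_{\vb}\log P^*(e^{\x})=h(\vb)-d(\vb,\pb),\qquad \partial_{\vb}p_k=p_k\big(d(\vb,\pb)-d_k(\vb)\big).$$
It follows that
\begin{equation}\label{eq:diff}
\big(\partial_{\vb}+W(\vb)+zh(\vb)\big)\Phi_\psi=\Phi_{\psi'},\qquad
\psi'=s\,d(\vb,\pb)\,\psi+\sum_kp_k\big(d(\vb,\pb)-d_k(\vb)\big)\frac{\partial\psi}{\partial p_k}.
\end{equation}
Here $\psi'$ is an amplitude, so every derivative of $\Phi_\psi$ is again of the form $\Phi_{\psi_1}$. Moreover, on $\Sx$,
\begin{equation}\label{eq:gain}
\psi'(\pb;s)\ll(1+|s|)^M\,d(\vb,\pb).
\end{equation}

{\bf Step 2: subdivision.} Cut $\R_+^q$ into finitely many simplicial cones with disjoint interiors, on each of which $h(B\tb)=\la\gammab^{k_0},B\tb\ra$ for some $k_0$. Consider one of them, with generators $\tb^1,\dots,\tb^q$ of determinant $\pm1$. Put $\vb_j=B\tb^j$, so that $h(\vb_j)>0$, and let $J=\{j:W(\vb_j)=0\}$. The $\tb^j$ with $j\in J$ lie in $K$, so $\#J\le\rho_0$. For $\ub\in\R_+^q$ we have $W(\sum u_j\vb_j)=\sum_{j\notin J}u_jW(\vb_j)$. As this holds on each cone,
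\begin{equation}\label{eq:dist}
W(B\tb)\gg\dist(\tb,K)\qquad(\tb\in\R_+^q).
\end{equation}
The contribution of our cone to $Y_\psi$ is $\int_{\R_+^q}\Phi_\psi(\x+\sum u_j\vb_j;s)\,d\ub$. In each variable $u_j$ with $j\in J$ we apply the identity
$$\lambda\int_0^\infty F(u)\,du=F(0)+\int_0^\infty(F'+\lambda F)(u)\,du$$
with $\lambda=zh(\vb_j)$. For $\Re z>0$ the contribution becomes
\begin{equation}\label{eq:ibp}
\prod_{j\in J}\frac1{zh(\vb_j)}\ \sum_{J'\subset J}\ \int_{\R_+^{I}}\Big(\prod_{j\in J'}\big(\partial_{\vb_j}+zh(\vb_j)\big)\Phi_\psi\Big)\Big(\x+\sum_{j\in I}u_j\vb_j;s\Big)\,d\ub ,
\end{equation}
where $I=J'\cup(\{1,\dots,q\}\setminus J)$.

{\bf Step 3: estimates.} We claim that for $|\Re z|\le1$ each integrand in \eqref{eq:ibp} is
\begin{equation}\label{eq:min}
\ll(1+|s|)^M\,e^{C|\Re z|(|\x|+|\ub|)}\,\min\big(1,e^{C|\x|-\delta|\ub|}\big),
\end{equation}
with $C$ and $\delta$ independent of $\psi$. Write $\y=\x+\sum_{j\in I}u_j\vb_j$. With $1$ in place of the minimum, the bound follows from \eqref{eq:Phi}, \eqref{eq:diff} and $W\ge0$. This settles the case $I=\emptyset$. Otherwise choose $j\in I$ with $u_j\ge|\ub|/q$.

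If $j\notin J$, it suffices to note that $W(\y)\ge u_jW(\vb_j)-C|\x|$. If $j\in J'$, we apply the operator of index $j$ last, which is allowed since the operators commute. By \eqref{eq:gain} we gain a factor $d(\vb_j,\pb(\y))$. Now
$$p_k(\y)\le e^{\la\gammab^k-\gammab^{k_0},\y\ra}\le e^{C|\x|-u_jd_k(\vb_j)},$$
and only the $k$ with $d_k(\vb_j)>0$ contribute to that factor. This proves \eqref{eq:min}.

Choose $\theta\in(0,1)$ with $C\theta\le\eps/2$, and then $\eta\in(0,1)$ with $C\eta\le\min(\eps,\delta\theta)/2$. Since $\min(1,X)\le X^\theta$, for $|\Re z|<\eta$ the expression \eqref{eq:min} is at most $(1+|s|)^Me^{\eps|\x|-\delta\theta|\ub|/2}$. By Step 1 the same bounds hold for all $\x$-derivatives of the integrands. This proves (1). At $z=0$ the integral of \eqref{eq:min} is $O((1+|\x|)^q)$, which proves (2).

{\bf Step 4: the leading term.} Fix $\x$ and let $z\to0^+$. Substitute $\tb=\eb/z+\tb'$ in \eqref{eq:Y}, with $\eb\in\Span K$ and $\tb'\in K^\perp$. Then $z^{\rho_0}d\tb=d\eb\,d\tb'$. By \eqref{eq:Phi} and \eqref{eq:dist}, the integrand, extended by zero for $\tb\notin\R_+^q$, is
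$$\ll e^{-\delta\dist(\tb,K)-\delta z|\tb|}\le e^{-\delta'(|\tb'|+|\eb|)}$$
for some $\delta'>0$. So dominated convergence applies, and the limit of the integrand is $0$ when $\eb\notin K$.

Let $\eb$ be in the relative interior of $K$. For small $z$, the condition $\tb\in\R_+^q$ is equivalent to $\tb'\in K'$. Also $\la\cb,B\eb\ra=ah(B\eb)$, and by the description of $G$ in \S\ref{ss:A},
$$\widetilde P(e^{\x+B\tb})=e^{h(B\eb)/z}\big(\widetilde P_G(e^{\x+B\tb'})+o(1)\big).$$
Hence for $\tb'\in K'$ the integrand tends to $e^{-h(B\eb)}e^{\la\cb,\x+B\tb'\ra}\widetilde P_G(e^{\x+B\tb'})^{-a}$. This gives (3).
\end{proof}

The last lemma measures the mass of $f$ near the zero set of $W$. It is here that positivity is used.

\begin{Lemma}\label{lem:tube}
Suppose that $f\ge0$. For $R,\lambda\ge0$ put
$$U(R,\lambda)=\sum_{|\log\m|\le R,\ W(\log\m)\le\lambda}f(\m)\,\m^{-\cb}.$$
Then $U(R,\lambda)\ll(1+R)^\rho(1+\lambda)^{2q}$. If $\rho\ge1$, there is $\lambda_0$ such that $U(R,\lambda_0)\gg R^\rho$ for large $R$.
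\end{Lemma}
\begin{proof}
{\bf Step 1: smoothing.} Let $\vartheta\ge0$ be smooth, of integral $1$, and supported in $[-1,1]^{1+r}$. Let $\Theta$ be its convolution with the indicator function of $\R_+^{1+r}$. Put $\Lambda\x=(\la\unb,\x\ra,\la\lb_1,\x\ra,\dots,\la\lb_r,\x\ra)$ and
$$F(R,\w)=\sum_{\m}f(\m)\,\m^{-\cb}\,\Theta\big((R,\w)-\Lambda\log\m\big).$$
The function $F$ is nonnegative and nondecreasing in each variable. It satisfies
\begin{equation}\label{eq:sandwich}
U(R-1,\min_kw_k-1)\le F(R,\w)\le U(R+1,\max_kw_k+1).
\end{equation}
Apply \eqref{eq:sum} to $\varphi(\x)=\Theta((R,\w)-\Lambda\x)$, which has bounded support in $\R_+^n$. By the definition of $V$,
\begin{equation}\label{eq:F}
F(R,\w)=\big\la\nu,(V*\vartheta)((R,\w)-\Lambda\,\cdot)\big\ra=\int g(\x)\,(V*\vartheta_1)\big((R,\w)-\Lambda\x\big)\,d\x ,
\end{equation}
where $\vartheta_1$ is a fixed linear combination of derivatives of $\vartheta$.

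{\bf Step 2: large $R$.} Define $V_\infty(R,\w)=V_{\Omega'}(R,\w)$ whenever $\w$ lies in a chamber $\Omega'$. This is a polynomial in $R$ whose coefficients are piecewise polynomial in $\w$. The functions $V$, $V_\infty$ and $V_\Omega$ are $O((|R|+|\w|)^q)$, and $V=V_\infty$ almost everywhere on $R>C_0|\w|$.

Let $C_1$ be large and $R\ge C_1(1+|\w|)$. Replacing $V$ by $V_\infty$ in \eqref{eq:F} does not change the integrand for $|\x|\le R/C_1$. By the decay of $g$,
\begin{equation}\label{eq:Fj}
F(R,\w)=\sum_{j=0}^qF_j(\w)R^j+O(e^{-\delta R})\qquad\big(R\ge C_1(1+|\w|)\big),
\end{equation}
where $\sum_jF_j(\w)R^j$ is the integral \eqref{eq:F} formed with $V_\infty$. In particular $F_j(\w)\ll(1+|\w|)^q$.

{\bf Step 3: large $\w$.} Let $\sum_j\widetilde F_j(\w)R^j$ be the integral \eqref{eq:F} formed with the polynomial $V_\Omega$. By Lemma \ref{lem:sum}(2), the chain rule and \eqref{eq:rho}, it equals $\V*\vartheta$. On polynomials of bounded degree, convolution with $\vartheta$ is a differential operator with constant coefficients and constant term $1$, and so is its inverse. Hence it preserves the degree in $R$. Thus $\widetilde F_j=0$ for $j>\rho$, and $\widetilde F_\rho\ne0$ if $\rho\ge1$.

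Fix $\w^0\in\Omega$, with $\widetilde F_\rho(\w^0)\ne0$ if $\rho\ge1$. For $\w=\lambda\w^0$ with $\lambda$ large and $|\x|\le\delta\lambda$, the integrands formed with $V_\infty$ and with $V_\Omega$ agree for all $R$, because $\Omega$ is an open cone. Comparing coefficients of $R^j$ and using the decay of $g$ again, we get
\begin{equation}\label{eq:lim}
F_j(\lambda\w^0)=\widetilde F_j(\lambda\w^0)+o(1)\qquad(\lambda\to\infty).
\end{equation}

{\bf Step 4: monotonicity.} We claim that $F_j(\lambda\w^0)=0$ for all $\lambda>0$ and all $j>\rho$. If not, take the largest $j$ for which this fails. By \eqref{eq:Fj},
$$F_j(\lambda\w^0)=\lim_{R\to\infty}R^{-j}F(R,\lambda\w^0).$$
So this function of $\lambda$ is nonnegative and nondecreasing. By \eqref{eq:lim} it tends to $0$. It therefore vanishes identically, a contradiction.

Now take $\w=(1+\lambda)\w^0/\min_kw^0_k$. By \eqref{eq:sandwich}, \eqref{eq:Fj} and the claim,
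$$U(R,\lambda)\le F\big(R+1+C_1(1+|\w|),\w\big)\ll(1+\lambda)^q(1+R+\lambda)^\rho .$$
As $\rho\le q$, the upper bound follows.

If $\rho\ge1$, the nonzero polynomial $\lambda\mapsto\widetilde F_\rho(\lambda\w^0)$ does not tend to $0$. By \eqref{eq:lim}, $F_\rho(\lambda\w^0)\ne0$ for some $\lambda>0$. Then $F(R,\lambda\w^0)\gg R^\rho$ by \eqref{eq:Fj}, and \eqref{eq:sandwich} gives the lower bound.
\end{proof}

\subsection{Proofs of Theorems \ref{th:cont}, \ref{th:main} and \ref{th:complex}}
\begin{proof}[Proof of Theorem \ref{th:cont}]
Let $\psi$ be an amplitude and $0<\Re z<\eta$. By \eqref{eq:Phi} and \eqref{eq:diff}, Lemma \ref{lem:sum}(3) applies to $\Phi_\psi(\cdot\,;s)$. It gives
\begin{equation}\label{eq:Zpsi}
\sum_{\m}f(\m)\,P^*(\m)^{-s}\,\psi(\pb(\log\m);s)=\la\nu,Y_\psi(\cdot\,;s)\ra ,
\end{equation}
with absolute convergence. By Lemmas \ref{lem:sum}(1) and \ref{lem:cont}(1), the product of the right side with $z^{\rho_0}$ is holomorphic and of polynomial growth on $|\Re z|<\eta$. Its Taylor coefficients at $z=0$ can be computed under the integral sign. For $\psi=\chi(\la\bb,\pb\ra)^{-s}$ the left side is $Z(f;P;s)$, and Lemma \ref{lem:cont}(3) gives the formula for $C(f;P)$.
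\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(1) Since $P(\m)\asymp e^{h(\log\m)}$, for $0<z\le1$ we have
$$Z(f;P;a+z)\asymp\sum_{\m}f(\m)\,\m^{-\cb}e^{-W(\log\m)-zh(\log\m)} .$$
Recall that $\delta|\x|\le h(\x)\le C|\x|$ on $\R_+^n$. By Lemma \ref{lem:tube}, the right side is at most
$$\delta z\int_0^\infty\!\!\int_0^\infty U(R,\lambda)\,e^{-\lambda-\delta zR}\,dR\,d\lambda\ll z^{-\rho}.$$
If $\rho\ge1$ and $z$ is small, it is also $\gg U(1/z,\lambda_0)\gg z^{-\rho}$. By Theorem \ref{th:cont}, $Z$ is meromorphic at $a$. So its order there is $\rho$.

(2) Differentiation cannot raise the degree in $R$, so $\rho\le\rho_0$ by \eqref{eq:degV}. The homogeneous part of degree $q$ of $\V$ is $H(\zerob)V_\Omega$. Hence $\rho\ge\rho_0$ if $H(\zerob)\ne0$.

(3) Let $\pr$ be the orthogonal projection onto $L^\perp$. Write $\phi\in C_c^\infty(L^\perp)$ as $\phi(\x)=\int_{L^\perp}\check\phi(\xib)e^{-\ii\la\xib,\x\ra}d\xib$. Lemma \ref{lem:sum}(2) gives
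\begin{equation}\label{eq:push}
\la\nu,\phi\circ\pr\ra=\int_{L^\perp}\check\phi(\xib)H(\ii\xib)\,d\xib=\int_{L^\perp}\phi\,d\omega .
\end{equation}
As $K$ is central, $A_P=A_P\circ\pr$. Take $\phi(\x)=A_P(\x)\phi_0(\x/l)$, where $\phi_0\in C_c^\infty(L^\perp)$ is radially nonincreasing and equal to $1$ near $\zerob$, and let $l\to\infty$. The left side of \eqref{eq:push} tends to $\la\nu,A_P\ra=C(f;P)$ by Lemma \ref{lem:cont}(2) and dominated convergence. The right side tends to $\int A_P\,d\omega$ by monotone convergence. Since $A_P>0$, this integral vanishes exactly when the mass $H(\zerob)$ of $\omega$ does. As $\rho_0\ge1$, the last assertion follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:complex}]
(1) Near $\Sx$ the amplitude at $s=a$ is $\la\bb,\pb\ra^{-a}$. This function and its $\pb$-derivatives are holomorphic in $\bb$ on $\{\Re b_k>0\ \forall k\}$, and are bounded on $\Sx$ locally uniformly in $\bb$. So at $z=0$ the estimate \eqref{eq:min} holds locally uniformly in $\bb$. By \eqref{eq:ibp}, $C(f;P)=\int g\cdot DA_P$ is analytic in $\bb$.

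Suppose that it vanishes identically. Write $A=A_{P^*}$. For $b_k=e^{\la\gammab^k,\y\ra}$ we have $A_P(\x)=e^{-\la\cb,\y\ra}A(\x+\y)$. Hence
\begin{equation}\label{eq:zero}
\int g(\x)\,(DA)(\x+\y)\,d\x=0\qquad(\y\in\R^n).
\end{equation}
Take a nonzero Schwartz function $\phi\ge0$ whose Fourier transform $\hat\phi(\xib)=\int\phi(\x)e^{-\ii\la\xib,\x\ra}d\x$ is supported in a closed ball about $\zerob$ on which $H(\ii\xib)\ne0$. Define a Schwartz function $\phi_1$ by $\hat\phi_1(\xib)=\hat\phi(\xib)/H(\ii\xib)$. Then $\prod_i(1+\partial_{x_i})^N(g*\phi_1)=\phi$. Integrate \eqref{eq:zero} against $\phi_1$, and then by parts; Lemma \ref{lem:cont}(2) justifies both steps. We get $\int A\phi=0$, which contradicts $A>0$.

(2) Here \eqref{eq:push} holds with $H(\zerob)\delta_{\zerob}$ in place of $\omega$. The same passage to the limit gives $C(f;P)=H(\zerob)A_P(\zerob)$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:global} and \ref{th:opt}}
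We use two classical facts on a series $\sum a_je^{-\lambda_js}$ with a finite abscissa of convergence. If $a_j\ge0$, the abscissa is a singular point (Landau). If $\lambda_{j+1}-\lambda_j\to\infty$, every point of the line of convergence is singular (the gap theorem, \cite{CL}, \cite{Sz}).

\begin{proof}[Proof of Theorem \ref{th:global}]
The polytope $\mathcal C\subset\R_+^n$ meets $\R_+^{*n}$, so its relative interior lies in $\R_+^{*n}$. Thus \eqref{hyp} holds, and $K$ is central by \S\ref{ss:game}. Theorem \ref{th:main} and \eqref{eq:rho0} give everything except (2).

Suppose that $\rho=0$. By Landau's theorem, $Z(f;P;s)$ converges for $\sigma>a-\eta$. Choose $\theta\in(0,1)$ with $\theta a>a-\eta$, and $\vb\in\conv\mathcal B$ with $h(\vb)=1/a$. Put $k_j=2^{2^j}$ and $\m^j=(\lceil k_j^{v_1}\rceil,\dots,\lceil k_j^{v_n}\rceil)$. Let $f_1$ be the sum over $j\geq1$ of the masses $k_j^\theta$ placed at the points $\m^j$.

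On $\mathcal T(\theta)$ we have $\la\vb,\sigmab\ra>\theta$, so $\M(f_1;\s)$ converges absolutely there. Since $P(\m^j)\asymp k_j^{1/a}$, the series $Z(f_1;P;s)$ has abscissa $\theta a$, and the gap theorem applies to it. As $Z(f;P;s)$ converges beyond that line, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
If $P$ is admissible and $f$ is regular, apply Theorems \ref{th:cont} and \ref{th:main} at any $\cb\in\mathcal C$. With \eqref{eq:rho0}, this gives (2) and the last assertion. Now suppose that $P$ is not admissible.

{\bf Step 1: lattice points where $P$ is small by a power.} There is a sequence in $\N^n$ along which $P/P^*\to0$. Passing to a subsequence, we may assume that the coordinates in a nonempty set $J$ tend to infinity, and that the others have constant values $m_i^0$. So for every $T\ge1$ the set
$$\{\x\in\R^n:\ x_i\ge T\ (i\in J),\ \ x_i=m_i^0\ (i\notin J),\ \ |P(\x)|\le P^*(\x)/T\}$$
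is nonempty. These sets form a semi-algebraic family, so we can choose a point $\x(T)$ in each, depending semi-algebraically on $T$. Its coordinates have Puiseux expansions at infinity (see \cite{BCR}).

Take for $T$ a suitable integral power of a large integer $k$. Then $x_i\asymp k^{v_i}$ for some $\vb\in\N_0^n\setminus\{\zerob\}$. Let $\m(k)=(\lceil x_1\rceil,\dots,\lceil x_n\rceil)$. Rounding multiplies each monomial by $1+O(1/k)$, and $P^*(\x)\asymp k^{h(\vb)}$. Hence
$$m_i(k)\asymp k^{v_i},\qquad P(\m(k))\ll k^{h(\vb)-1}.$$
Since $P(\m(k))\to\infty$, we have $h(\vb)>1$.

{\bf Step 2: construction of $f$.} Choose $\y\in\N^n$ at which the nonzero polynomial $\sum_{\la\gammab^k,\vb\ra=h(\vb)}b_k\X^{\gammab^k}$ does not vanish. Let $f_0$ be the indicator function of the points $(y_1l^{v_1},\dots,y_nl^{v_n})$, $l\in\N$. At these points $P\asymp l^{h(\vb)}$. So
$$\M(f_0;\s)=\y^{-\s}\zeta(\la\vb,\s\ra),$$
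and $Z(f_0;P;s)$ converges for $\sigma>1/h(\vb)$.

Fix $\theta$ with $1-1/h(\vb)<\theta<1$. Choose integers $k_j$ with $k_{j+1}\ge2k_j$ and $P(\m(k_{j+1}))\ge P(\m(k_j))^2\ge4$. Let $f_1$ take the value $k_j^\theta$ at $\m(k_j)$ and vanish elsewhere. Then $\M(f_1;\s)$ converges absolutely whenever $\la\vb,\sigmab\ra>\theta$. Therefore $f=f_0+f_1$ is regular, with $\mathcal B=(\vb)$ and $H_{\cb}(\zerob)=\y^{-\cb}$.

On the other hand, the terms of $Z(f_1;P;s)$ do not tend to $0$ at $s=\theta/(h(\vb)-1)$, and this number exceeds $1/h(\vb)$. So either $Z(f;P;s)$ diverges everywhere, or it has the same finite abscissa as $Z(f_1;P;s)$. In the second case the gap theorem shows that its line of convergence is a natural boundary. In both cases (2) fails.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:count} and \ref{cor:box}}
We use Landau's Tauberian theorem in the following form (see \cite[Appendix A]{CLT}). Let $\sum a_j\lambda_j^{-s}$, with $a_j\ge0$ and $0<\lambda_j\to\infty$, converge for $\sigma>a>0$. Suppose that it continues with moderate growth to $\sigma>a-\eta$, with a single pole, at $a$, whose leading term is $C(s-a)^{-\rho}$. Then $\sum_{\lambda_j\le T}a_j=T^aQ(\log T)+O(T^{a-\theta})$ for some $\theta>0$, where $Q$ has degree $\rho-1$ and leading coefficient $C/(a(\rho-1)!)$.

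For $\rho\ge1$, Corollary \ref{cor:count} follows from this and Theorems \ref{th:cont} and \ref{th:main}. For $\rho=0$ the series converges at some point $a-\theta\in(0,a)$, and $N(f;P;T)\le T^{a-\theta}Z(f;P;a-\theta)$.

In Corollary \ref{cor:box} we have $\cb\in a\Delta$, and the box is defined by $P^*(\m)\max_kp_k(\log\m)\le T$. The sum is at most $N(f;P;nT)$, which settles the case $\rho=0$. Let $\rho\ge1$ and $\delta>0$. Choose a smooth $\phi>0$ on $\R^r$ with $\phi\le\max_kp_k\le(1+\delta)\phi$ on $\Sx$.

By \eqref{eq:Zpsi} with $\psi=\phi^{-s}$, the zeta function of the height $P^*(\m)\phi(\pb(\log\m))$ continues as in Theorem \ref{th:cont}. For real $s>a$ close to $a$ it is comparable to $Z(f;P;s)$, so its pole has order $\rho$. Hence its counting function satisfies $N_\phi(T)\sim C_\phi T^a(\log T)^{\rho-1}$ with $C_\phi>0$.

The sum over the box lies between $N_\phi(T/(1+\delta))$ and $N_\phi(T)$. After division by $T^a(\log T)^{\rho-1}$, its upper and lower limits are thus finite and positive, with ratio at most $(1+\delta)^a$. Letting $\delta\to0$ completes the proof.\qed

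\subsection{Proof of Corollary \ref{cor:mult}}
The set $S$ has finitely many minimal elements for the coordinatewise order, and $h$ is nondecreasing in each variable. So $h$ attains its minimum on $\conv S$ at some point $\x$. Since $1\le\la\cb,\x\ra\le ah(\x)=1$, this point is a convex combination of members of $B$, and $W(\x)=0$. Thus $B$ is nonempty and $\rho_0\ge1$.

As $\cb\in\R_+^{*n}$, the list $B$ is finite, and there is $\delta\in(0,1)$ with $\la\cb,\alphab\ra\ge1+\delta$ for the other $\alphab\in S$. For small $|\sigmab|$ we have $\la\cb+\sigmab,\alphab\ra\ge(1-\delta/4)\la\cb,\alphab\ra$ on $\N_0^n$. It follows that
$$H_p(\s):=\prod_{j=1}^q\big(1-p^{-1-\la\betab_j,\s\ra}\big)\sum_{\alphab\in\N_0^n}\frac{u(\alphab)}{p^{\la\cb+\s,\alphab\ra}}=1+O(p^{-1-\delta/2})$$
uniformly on a tube. Hence
$$H(\s)=\prod_{j=1}^q\la\betab_j,\s\ra\,\zeta(1+\la\betab_j,\s\ra)\cdot\prod_pH_p(\s)$$
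is holomorphic and of polynomial growth there, and $H(\zerob)=\prod_pH_p(\zerob)>0$. Theorem \ref{th:main}(2) and Corollary \ref{cor:count} now apply.\qed

\medskip
To obtain \eqref{eq:rad}, take $S=\N^n$ and $u=1$ on $S$. Then $a=1/d$, and any $\cb$ in the relative interior of $a\Delta$ will do. We get $B=(\unb)$, $K=\R_+$ and $A_P(\x)=d^{-1}e^{\la\cb,\x\ra}P(e^{\x})^{-1/d}$. For $\xib\perp\unb$, summing over the lines parallel to $\unb$ gives
$$H_p(\ii\xib)=1+\frac1p\sum_{\alphab\ne\zerob,\ \min\alpha_i=0}p^{-\la\cb+\ii\xib,\alphab\ra}.$$
So $\omega$ has mass $\kb^{-\cb}/\rad(k_1\cdots k_n)$ at $\pr(\log\kb)$ for each $\kb\in\N^n$ with $\gcd(\kb)=1$. Theorem \ref{th:main}(3) then gives the constant in \eqref{eq:rad}.

\end{document}
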